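# The Edit Distance of Two Random Strings Requires Linear One-Way Communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Node $A$ holds a string $X$ and node $B$ holds an independent string $Y$. All letters are drawn independently from one distribution on $q\ge 2$ letters. The edit distance of such strings is sharply concentrated, so $B$ can approximate it without any communication. We show that the exact value is hard on average. If the ratio of the longer length to the shorter is bounded below $q$, every one-way protocol with a sufficiently small constant error probability sends a linear number of bits. If the ratio is bounded above $q$, no communication is needed. The lower bound covers the Levenshtein distance and the longest common subsequence, and it extends to the distance modulo 3 and to quantum messages. It implies that one-pass algorithms need linear memory even on random inputs.

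## I. Introduction

Two nodes $A$ and $B$ hold strings $X$ and $Y$ and wish to know how far apart they are. For example, let
$$X=1100,\qquad Y=0110 .$$
Their longest common subsequence is $110$. One insertion and one deletion turn $X$ into $Y$, and no single edit does, so their edit distance is 2.

For adversarial strings, $A$ cannot do much better than to transmit $X$. Now let the strings be random and independent. Then $B$ knows the distance up to a small relative error before anything is sent, and the gadgets of worst-case lower bounds almost never occur. This leads to the question we study:

- How long must a message from $A$ be if $B$ is to compute the exact distance for almost all pairs $(X,Y)$?

The answer bounds the memory of a program that reads one sequence and then the other. It also bounds the size of any summary from which distances can later be computed.

### A. Previous Work

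Edit distance can be computed in time $O(n^2/\log^2 n)$ over a fixed alphabet [1], and a strongly subquadratic algorithm would refute the Strong Exponential Time Hypothesis [2]. Approximation is faster, both for perturbed inputs [3], [4] and in the worst case [5], [6].

Linear communication and streaming lower bounds for the longest common subsequence (LCS) of worst-case inputs appear in [7], [8]. Andoni and Krauthgamer [9] proved communication lower bounds for approximating edit distance, using correlated strings. Short sketches exist when the distance is small [10], [11]. None of these results addresses independent random strings, whose distance is linear in their length.

For protocols that never err, uniform strings of equal length are hard for a simple reason. Any two sets of density $2^{-o(n)}$ contain a pair at Hamming distance $o(n)$, so the distance is not constant on a large combinatorial rectangle. Such pairs are exponentially rare, and the argument fails once errors are allowed.

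The probabilistic study of the LCS began with Chvátal and Sankoff [12], whose scanning argument we use in Appendix I. We also use three other known techniques:

- Order-preserving placements of evenly spaced blocks can be counted by their gaps. This is done for the LCS in [13], [14] and for pivots in file synchronization in [15].
- A local change along an optimal alignment can raise its score, as in the variance bounds of Lember and Matzinger [16].
- The information in a message can be summed over disjoint parts of the input, as in lower bounds for the index problem [17], [18].

### B. Our Contribution

We determine the order of the one-way communication for protocols that succeed with high probability. The result covers every i.i.d. source and every fixed length ratio other than the threshold $q$. We know of no earlier superlogarithmic communication lower bound for independent uniform strings.

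The main difficulty is that $B$ can trust the protocol only on inputs that look random, and such inputs seem unrelated to $X$. We let $B$ rewrite one short block of $Y$ at a time, which inflates the error probability by only a constant factor. A word copied from the right place in $X$ lowers the distance substantially, while a random word almost never does. The message therefore lets $B$ recognize many short pieces of $X$. Since the pieces occur in order, their positions are cheap to describe.

The result has three limitations. It concerns one-way protocols only. The permitted error probability is a small constant, and we do not reach $1/3$. It also gives no lower bound on running time.

Section II states the main theorem and reduces it to a property of optimal alignments. Section III proves that property. Section IV gives consequences, and Section V lists open questions.

## II. Problem Setting and the Main Result

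### A. Preliminaries

Logarithms are to base 2, and $h(\cdot)$ is the binary entropy function. We use $\binom Nt\le 2^{h(t/N)N}$.

Let $P$ be a distribution on an alphabet $\Sigma$ of size $q\ge2$, with $p=\min_aP(a)>0$. A *random word* has independent letters with law $P$, and $P(w)$ is the probability of the word $w$. The inputs $X$ and $Y$ are independent random words of lengths $n$ and $m$. We put
$$N=n+m,\qquad \rho=\max\{m/n,\ n/m\}.$$

Throughout, $d$ is either the Levenshtein distance $d_1$ or the insertion–deletion distance
$$d_2(u,v)=|u|+|v|-2\,\mathrm{LCS}(u,v).$$
Computing $d_2$ is the same as computing the length of the LCS. Both distances have the following standard properties.

- **(D1)** If the two lengths are $s\le t$, then $t-\mathrm{LCS}(u,v)\le d(u,v)\le s+t-2\,\mathrm{LCS}(u,v)$.
- **(D2)** Replacing one letter changes $d_1$ by $0$ or $\pm1$, and changes $d_2$ by $0$ or $\pm 2$.
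- **(D3)** We have $d(u_1u_2,v_1v_2)\le d(u_1,v_1)+d(u_2,v_2)$. For every split of $v$, some split of $u$ gives equality.

The *excess* of a pair is the part of its distance that the lengths do not explain:
$$\mathrm{ex}(u,v)=d(u,v)-(t-s).$$
By (D1),
$$s-\mathrm{LCS}(u,v)\le \mathrm{ex}(u,v)\le 2\big(s-\mathrm{LCS}(u,v)\big). \tag{1}$$
In particular, the excess lies in $[0,2s]$, and it vanishes when one word is a prefix of the other.

In a *one-way protocol*, the nodes share a random string $\Omega$ that is independent of the inputs and includes any private coins. Node $A$ sends a $b$-bit message $M=M(X,\Omega)$, and node $B$ outputs $\hat d(M,\Omega,Y)$. At *accuracy* $\Delta$, the protocol errs if $|\hat d-d(X,Y)|>\Delta$. Its error probability is taken over $X$, $Y$ and $\Omega$.

We quote one concentration inequality.

**McDiarmid's inequality [19].** Let $f$ be a function of $t$ independent variables that changes by at most 2 when one variable changes. Then, for $u>0$,
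$$\Pr\{f-\mathbb Ef\ge u\}\le e^{-u^2/(2t)}.$$

### B. The Main Result

**Theorem 1.** Fix $P$ and $\zeta>0$. There are constants $c,C>0$ such that the following hold for all sufficiently large $N$.

(a) Suppose $\rho\le q-\zeta$ and $0\le\Delta\le cN$. Every one-way protocol with accuracy $\Delta$ and error probability at most $2^{-C(\Delta+1)}$ sends at least $cN$ bits.

(b) Suppose $\rho\ge q+\zeta$. Then $d(X,Y)=|m-n|$ with probability $1-2^{-\Omega(N)}$.

The case $\Delta=0$ of (a) concerns exact computation with constant error probability. The bound has the optimal order, since $A$ can send $X$.

The error probability must decrease with $\Delta$. By McDiarmid's inequality, the fixed answer $\mathbb E\,d(X,Y)$ errs with probability at most $2e^{-\Delta^2/(2N)}$. When $\Delta$ is proportional to $N$, the exponent in (a) therefore has the right order.

Part (b) is proved in Section III-A. Everywhere else we assume $\rho\le q-\zeta$.

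### C. Probing the Message

Fix a block length $\ell\ge2$ and let $k=\lfloor m/\ell\rfloor$. Write
$$Y=Y_1Y_2\cdots Y_kY_{k+1},$$
where the first $k$ blocks have length $\ell$ and the last is shorter, possibly empty. The argument has three steps.

**1) Cutting.** A *cut vector* $r$ consists of integers $0\le r_1\le\dots\le r_k\le n$. It splits $X$ into consecutive, possibly empty, segments $X_1,\dots,X_{k+1}$. Since $n+k\le N$ and $k\le N/\ell$, the number of cut vectors is
$$\binom{n+k}{k}\le\binom Nk\le 2^{h(1/\ell)N}. \tag{2}$$
By (D3), some cut vector satisfies $d(X,Y)=\sum_j d(X_j,Y_j)$. Let $R$ be the lexicographically first one. In this section the segments are those of $R$, and $e_j=\mathrm{ex}(X_j,Y_j)$.

**2) Rewriting.** For $j\le k$ and $v\in\Sigma^\ell$, let $Y[j\leftarrow v]$ be $Y$ with block $j$ replaced by $v$. The *gain* of $v$ is
$$G_j(v)=d(X,Y)-d(X,Y[j\leftarrow v]).$$
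Let $s_j=\min\{|X_j|,\ell\}$. The *probe* $V_j$ consists of the first $s_j$ letters of $X_j$, followed by $\ell-s_j$ fresh random letters. One of $V_j$ and $X_j$ is a prefix of the other, so $\mathrm{ex}(X_j,V_j)=0$. Keeping the same cuts and applying (D3) gives
$$G_j(V_j)\ge e_j. \tag{3}$$

The next theorem shows that many probes have a large gain.

**Theorem 2.** There are $\eta\in(0,1)$ and $\ell_1\ge 2$, depending only on $P$ and $\zeta$, with the following property. For all sufficiently large $N$ and every integer $\ell$ with $\ell_1\le\ell\le\eta N/2$, with probability at least $1/2$ there are at least $\eta N/\ell$ indices $j\le k$ with $e_j\ge\eta\ell$.

A fresh random word $U$ of length $\ell$ behaves differently. Condition on $X$ and on all of $Y$ outside block $j$. Then $G_j(U)$ is a function of the $2\ell$ independent letters of $Y_j$ and $U$. Its mean is zero, because $Y_j$ and $U$ are exchangeable. By (D2) and McDiarmid's inequality,
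$$\Pr\{G_j(U)\ge \eta\ell/2\}\le e^{-\eta^2\ell/16}. \tag{4}$$

**3) Testing.** Let $K$ be any random variable such that $(X,K)$ is independent of $Y$. It represents what $B$ has received. A *tester* for block $j$ accepts or rejects each $v\in\Sigma^\ell$ as a function of $(K,Y,d(X,Y),v)$. It *errs on $v$* in either of two cases:

- it rejects $v$ although $G_j(v)\ge\eta\ell$;
- it accepts $v$ although $G_j(v)<\eta\ell/2$.

Fix an integer $\ell_0\ge\ell_1$ so large that
$$2^{-\ell_0}\le\frac\eta4,\qquad \frac{2}{\ell_0}+h\Big(\frac1{\ell_0}\Big)\le\frac{\eta^3}{128}. \tag{5}$$

**Lemma 1.** Let $N$ be sufficiently large and let $\ell_0\le\ell\le\eta N/2$. Suppose every block $j\le k$ has a tester with
$$\sum_{v\in\Sigma^\ell}\Pr\{\text{the tester errs on }v\}\le 2^{-\ell}. \tag{6}$$
Then $I(X;K)\ge\eta^3N/200$.

*Proof.* Let $Z=(K,Y,R,d(X,Y))$. The pair $(X,K)$ is independent of $Y$, and the distance takes at most $N+1$ values. Hence (2) gives
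$$I(X;Z)\le I(X;K)+h(1/\ell)N+\log(N+1). \tag{7}$$

Let $a_j$ be the probability that tester $j$ accepts the probe $V_j$. Let $a_j'$ be the probability that it accepts a fresh random word. By (6), the tester errs on either word with probability at most $2^{-\ell}$, however the word was chosen. From (3) and (4) we get
$$a_j\ge\Pr\{e_j\ge\eta\ell\}-2^{-\ell},\qquad a_j'\le e^{-\eta^2\ell/16}+2^{-\ell}\le 2^{1-\eta^2\ell/16}.$$
Theorem 2, (5) and $k\le N/\ell$ now give
$$\sum_{j\le k}a_j\ge\frac{\eta N}{2\ell}-k2^{-\ell}\ge\frac{\eta N}{4\ell}.$$

The tester is a function of $Z$ and the tested word, and different probes are built from disjoint parts of $X$. Appendix II deduces from these two facts that
$$I(X;Z)\ge\sum_{j\le k}\Big(a_j\log\frac1{a_j'}-1\Big). \tag{8}$$
Each summand is at least $a_j\eta^2\ell/16-2$. Therefore
$$I(X;Z)\ge \frac{\eta^3N}{64}-\frac{2N}{\ell}.$$
Combining this with (7) and (5) yields
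$$I(X;K)\ge\frac{\eta^3N}{128}-\log(N+1),$$
which is at least $\eta^3N/200$ for large $N$. ∎

*Proof of Theorem 1(a).* Set
$$c=\frac{\eta^3}{200},\qquad C=\Big(\ell_0+\frac4\eta\Big)\log\frac2p,\qquad \ell=\max\{\ell_0,\lceil4\Delta/\eta\rceil\}.$$
For $\Delta\le cN$ and large $N$, we have $\ell\le\eta N/2$ and $\Delta\le\eta\ell/4$. Also $\ell\le(\ell_0+4/\eta)(\Delta+1)$, so the error probability $\varepsilon$ of the protocol is at most $(p/2)^\ell$.

Take $K=(M,\Omega)$. Tester $j$ accepts $v$ when
$$\hat d(M,\Omega,Y[j\leftarrow v])\le d(X,Y)-\tfrac34\eta\ell .$$
Since $\Delta\le\eta\ell/4$, it can err on $v$ only if the protocol errs on the input $(X,Y[j\leftarrow v])$.

Let $\varepsilon_{j,v}$ be the probability of that event. Conditioning on the value of $Y_j$ shows that $\varepsilon=\sum_vP(v)\varepsilon_{j,v}$. Since $P(v)\ge p^\ell$,
$$\sum_v\varepsilon_{j,v}\le p^{-\ell}\varepsilon. \tag{9}$$
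The right side is at most $2^{-\ell}$, so Lemma 1 applies. We conclude that
$$b\ge I(X;M\mid\Omega)=I(X;K)\ge cN.$$
∎

## III. Proof of Theorem 2

*Overview.* Suppose the total excess is small. Then in most blocks the shorter of $X_j$ and $Y_j$ is nearly a subsequence of the longer. A random word fits only into a random word about $q$ times as long, so the shorter words can make up little more than a $1/(q+1)$ fraction of all letters. This would make the distance larger than the cost of an explicit alignment. We prove the statement for each fixed cut vector and then take a union bound using (2).

### A. Embedding a Random Word

To embed a random word of length $s$ in an independent infinite random word, scan the latter for each letter in turn. The numbers of letters scanned, $\Gamma_1,\dots,\Gamma_s$, are i.i.d. Given that the letter sought is $a$, the variable $\Gamma_i$ is geometric with mean $1/P(a)$. Thus
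$$\mathbb E\,\Gamma_i=\sum_a\frac{P(a)}{P(a)}=q,\qquad \mathbb E\,\Gamma_i^2\le\sum_a\frac2{P(a)}\le\nu:=\frac{2q}p .$$
The word is a subsequence of the first $t$ letters exactly when $\sum_i\Gamma_i\le t$.

The $\Gamma_i$ have a finite exponential moment. If $t\ge(q+\zeta)s$, the Chernoff bound shows that the embedding fails with probability $2^{-\Omega(t)}$. By (D1), a successful embedding gives distance $t-s$. This proves Theorem 1(b).

We also need the opposite tail.

**Lemma 2.** Let two independent random words have lengths $s\ge1$ and $t\le qs-u$, where $u>0$. The first is a subsequence of the second with probability at most $e^{-u^2/(2s\nu)}$.

*Proof.* For $z\ge0$ we have $e^{-z}\le1-z+z^2/2$. Hence, for $\lambda>0$,
$$\mathbb E\,e^{-\lambda\Gamma_i}\le\exp(-\lambda q+\lambda^2\nu/2).$$
Markov's inequality gives
$$\Pr\Big\{\sum_i\Gamma_i\le qs-u\Big\}\le\exp(-\lambda u+s\lambda^2\nu/2).$$
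Take $\lambda=u/(s\nu)$. ∎

Scanning produces one match for every $q+1$ letters read. When the lengths are balanced, one can do strictly better.

**Lemma 3.** There is $\kappa\in(0,1/2)$, depending only on $P$ and $\zeta$, such that with probability $1-o(1)$,
$$\mathrm{LCS}(X,Y)\ge\Big(\frac1{q+1}+\kappa\Big)N .$$
The $o(1)$ term is uniform over $\rho\le q-\zeta$.

*Proof.* See Appendix I. ∎

### B. Cut Vectors with Small Excess

For an arbitrary cut vector $r$, define
$$S(r)=\sum_{j=1}^{k+1}\min\{|X_j|,|Y_j|\},\qquad E(r)=\sum_{j=1}^{k+1}\mathrm{ex}(X_j,Y_j).$$
For fixed $r$, the number $S(r)$ is not random. Call $r$ *balanced* if
$$S(r)\ge\Big(\frac1{q+1}+\kappa\Big)N.$$
Choose $\theta\in(0,\kappa]$ with $h(\theta)\le\kappa^2/(4\nu)$.

**Lemma 4.** For every fixed balanced cut vector $r$,
$$\Pr\{E(r)\le\theta N\}\le2^{-\kappa^2N/(4\nu)}.$$

*Proof.* Write $S=S(r)$. From each pair $(X_j,Y_j)$ take the shorter word, choosing $X_j$ in a tie. Concatenate these words, in order, into $W$. Concatenate the remaining words, in order, into $W'$.

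Since $r$ is fixed, $W$ and $W'$ use fixed disjoint sets of input letters. They are therefore independent random words, of lengths $S$ and $N-S$. By (1),
$$\mathrm{LCS}(W,W')\ge\sum_j\mathrm{LCS}(X_j,Y_j)\ge S-E(r).$$

Suppose $E(r)\le\theta N$. As $E(r)$ is an integer, we can delete $\lfloor\theta N\rfloor$ letters from $W$ and obtain a subsequence of $W'$. There are at most $2^{h(\theta)N}$ choices of deleted positions.

Each fixed choice leaves a random word of length $S'=S-\lfloor\theta N\rfloor>0$ that is independent of $W'$. Because $r$ is balanced and $\theta\le\kappa$,
$$qS'-(N-S)\ge(q+1)S-N-q\theta N\ge\kappa N .$$
By Lemma 2 and $S'\le N$, this word embeds in $W'$ with probability at most $e^{-\kappa^2N/(2\nu)}$. The union bound over the deleted positions gives
$$\Pr\{E(r)\le\theta N\}\le2^{h(\theta)N}\,2^{-\kappa^2N/(2\nu)}\le2^{-\kappa^2N/(4\nu)}.$$
∎

### C. The Optimal Cut Vector

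Put $\eta=\theta/4$, and choose $\ell_1\ge2$ with $h(1/\ell_1)\le\kappa^2/(8\nu)$. Let $\ell_1\le\ell\le\eta N/2$.

By (2) and Lemma 4, with probability at least $1-2^{-\kappa^2N/(8\nu)}$ every balanced cut vector has $E(r)>\theta N$.

Next we check that $R$ is balanced. Each block costs at least the difference of its two lengths. Together with (D1), this gives
$$N-2S(R)\le d(X,Y)\le N-2\,\mathrm{LCS}(X,Y).$$
Thus $S(R)\ge\mathrm{LCS}(X,Y)$, and Lemma 3 shows that $R$ is balanced with probability $1-o(1)$.

Consequently $E(R)>4\eta N$ with probability $1-o(1)$, uniformly in $\ell$. On this event, let $g$ be the number of indices $j\le k$ with $e_j\ge\eta\ell$. Every block, including the last, has excess at most $2\ell$. Hence
$$4\eta N<E(R)\le2\ell g+\eta\ell k+2\ell\le2\ell g+2\eta N .$$
It follows that $g>\eta N/\ell$, which proves Theorem 2. ∎

## IV. Consequences

In this section $\rho\le q-\zeta$ and $N$ is sufficiently large. All constants depend only on $P$ and $\zeta$.

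**Corollary 1 (streams and sketches).** There is $\varepsilon_0>0$ such that the following hold for methods that output $d(X,Y)$ with probability at least $1-\varepsilon_0$. An algorithm that reads $X$ and then $Y$ in one pass uses $\Omega(N)$ bits of memory. If the distance is computed from separate sketches of $X$ and $Y$, each sketch has $\Omega(N)$ bits.

*Proof.* The memory state after reading $X$, or the sketch of $X$, is a one-way message. Apply Theorem 1(a) with $\Delta=0$. For the sketch of $Y$, exchange the two strings. ∎

The hardness persists for an output with only three possible values.

**Corollary 2 (residues).** There is $\varepsilon_1>0$ such that every one-way protocol computing $d(X,Y)\bmod3$ with error probability at most $\varepsilon_1$ sends $\Omega(N)$ bits.

*Proof.* Take $\ell=\ell_0$, $\varepsilon_1=(p/(2q))^{\ell}$ and $K=(M,\Omega)$. To test $v$, change $Y_j$ into $v$ one letter at a time, and evaluate the output of $B$ on each intermediate string. By (D2), the residues determine the change in distance at every step. If all outputs are correct, they therefore determine $G_j(v)$. Accept when the computed gain is at least $\eta\ell$.

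An error requires the protocol to fail on $(X,Y[j\leftarrow w])$ for some $w$. By (9), this has probability at most $p^{-\ell}\varepsilon_1$. Summing over the $q^\ell$ words $v$ gives (6), and Lemma 1 applies. ∎

**Corollary 3 (quantum messages).** Theorem 1(a) holds with $cN/2$ qubits in place of $cN$ bits, even if the nodes share entanglement.

*Proof.* Let $K$ consist of the message and $B$'s share of the entanglement. Its state depends only on $X$. For a message of $b$ qubits, $I(X;K)\le2b$ [20].

The tester in the proof of Theorem 1(a) evaluates $B$'s output once, so it is a single measurement of $K$. Let $\beta(x,y,v)$ be its conditional error probability. For any word $V$ chosen from the classical inputs and fresh coins,
$$\mathbb E\,\beta(X,Y,V)\le\sum_v\mathbb E\,\beta(X,Y,v).$$
So the bounds on $a_j$ and $a_j'$ are unchanged.

Inequality (7) remains valid because $R$ and $d(X,Y)$ are classical. Appendix II uses only subadditivity of conditional entropy and the nonnegativity and monotonicity of relative entropy, all of which hold for quantum states [20]. ∎

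Finally, the distance is not a sum of separate contributions from the two strings.

**Corollary 4 (non-additivity).** There are $c',C'>0$ such that, for all real functions $f,g$ and all $0\le\Delta\le c'N$,
$$\Pr\{|d(X,Y)-f(X)-g(Y)|>\Delta\}\ge2^{-C'(\Delta+1)}.$$

*Proof.* Call this probability $\varepsilon$. Let $\ell=\max\{\ell_0,\lceil8\Delta/\eta\rceil\}$, and take $c'$ small enough that $\ell\le\eta N/2$. Let $K$ be constant, and accept $v$ when
$$g(Y)-g(Y[j\leftarrow v])\ge\tfrac34\eta\ell .$$
Since $2\Delta\le\eta\ell/4$, the tester errs only if the approximation fails at $(X,Y)$ or at $(X,Y[j\leftarrow v])$. As in (9), the sum in (6) is at most $(q^\ell+p^{-\ell})\varepsilon\le2p^{-\ell}\varepsilon$.

Here $I(X;K)=0$, so Lemma 1 forces (6) to fail for some $j$. Hence $\varepsilon>\frac12(p/2)^\ell$, and $\ell=O(\Delta+1)$ completes the proof. ∎

## V. Conclusions

For independent random strings, the one-way complexity of exact edit distance has a threshold at length ratio $q$. Above it, the lengths determine the answer with high probability. Below it, any reliable message carries a constant fraction of the information in the sender's string. The proof does not require knowing where the optimal alignment lies or how its cost fluctuates.

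Several questions remain open. We do not know whether the linear bound holds for interactive protocols, because rewriting a block of $Y$ can change the messages of $B$ and hence the replies of $A$. We also do not know whether it holds at error probability $1/3$, since our probes multiply the error by the large constant $p^{-\ell}$. The optimal leading constant is undetermined, as is the memory needed when the two strings arrive interleaved.

## References

[1] W. J. Masek and M. S. Paterson, "A faster algorithm computing string edit distances," *J. Comput. Syst. Sci.*, 1980.

[2] A. Backurs and P. Indyk, "Edit distance cannot be computed in strongly subquadratic time (unless SETH is false)," *STOC*, 2015.

[3] A. Andoni and R. Krauthgamer, "The smoothed complexity of edit distance," *ACM Trans. Algorithms*, 2012.

[4] M. Boroujeni, M. Seddighin, and S. Seddighin, "Improved algorithms for edit distance and LCS: Beyond worst case," *SODA*, 2020.

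[5] X. Mao and A. Rubinstein, "Approximation schemes for edit distance and LCS in quasi-strongly subquadratic time," arXiv:2603.29702, 2026.

[6] OpenAI, "An almost-linear approximation scheme for edit distance," preprint, 2026.

[7] D. Liben-Nowell, E. Vee, and A. Zhu, "Finding longest increasing and common subsequences in streaming data," *J. Comb. Optim.*, 2006.

[8] X. Sun and D. P. Woodruff, "The communication and streaming complexity of computing the longest common and increasing subsequences," *SODA*, 2007.

[9] A. Andoni and R. Krauthgamer, "The computational hardness of estimating edit distance," *SIAM J. Comput.*, 2010.

[10] D. Belazzougui and Q. Zhang, "Edit distance: Sketching, streaming, and document exchange," *FOCS*, 2016.

[11] M. Koucký and M. Saks, "Almost linear size edit distance sketch," *STOC*, 2024.

[12] V. Chvátal and D. Sankoff, "Longest common subsequences of two random sequences," *J. Appl. Probab.*, 1975.

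[13] K. S. Alexander, "The rate of convergence of the mean length of the longest common subsequence," *Ann. Appl. Probab.*, 1994.

[14] C. Houdré and H. Matzinger, "Closeness to the diagonal for longest common subsequences in random words," arXiv:0911.2031.

[15] S. M. S. Tabatabaei Yazdi and L. Dolecek, "A deterministic polynomial-time protocol for synchronizing from deletions," arXiv:1207.0290.

[16] J. Lember and H. Matzinger, "Standard deviation of the longest common subsequence," *Ann. Probab.*, 2009.

[17] I. Kremer, N. Nisan, and D. Ron, "On randomized one-round communication complexity," *Comput. Complexity*, 1999.

[18] A. Nayak, "Optimal lower bounds for quantum automata and random access codes," *FOCS*, 1999.

[19] C. McDiarmid, "On the method of bounded differences," in *Surveys in Combinatorics*, 1989.

[20] M. M. Wilde, *Quantum Information Theory*, 2nd ed., Cambridge University Press, 2017.

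## Appendix I

We prove Lemma 3. Extend $X$ and $Y$ to infinite random words.

A step of *type 1* reads the next letter of $Y$ and then reads $X$ until that letter appears. A step of *type 2* does the same with the strings exchanged. Each step produces one match and leaves the unread letters fresh, so distinct steps are independent. A type 1 step reads one letter of $Y$ and, on average, $q$ letters of $X$, with variance at most $\nu$.

Define
$$\alpha_1=\frac{qn-m}{q^2-1},\qquad\alpha_2=\frac{qm-n}{q^2-1}.$$
Then
$$q\alpha_1+\alpha_2=n,\qquad \alpha_1+q\alpha_2=m,\qquad \alpha_1+\alpha_2=\frac N{q+1}.$$
Since $\rho\le q-\zeta$, we have $\min\{m,n\}\ge N/(q+1)$, and hence
$$\min\{\alpha_1,\alpha_2\}\ge\mu N,\qquad\text{where }\ \mu=\frac{\zeta}{(q+1)(q^2-1)}.$$

Perform $\lfloor\alpha_i-N^{2/3}\rfloor$ steps of type $i$, for $i=1,2$. Arrange as many as possible into *rounds*, each consisting of a type 1 step followed by a type 2 step, and perform the remaining steps afterwards. The number of letters read from each string has variance $O(N)$. By Chebyshev's inequality, with probability $1-o(1)$ we read at most $n$ letters of $X$ and at most $m$ letters of $Y$.

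Name two letters of the alphabet $0$ and $1$. With probability at least $p^8$, a round reads exactly $1100$ from $X$ and $0110$ from $Y$. These words share the subsequence $110$, so such a round can contribute three matches instead of two.

There are at least $\mu N-o(N)$ independent rounds. Concatenating the matches of all rounds and remaining steps gives, with probability $1-o(1)$,
$$\mathrm{LCS}(X,Y)\ge\frac N{q+1}+p^8\mu N-o(N).$$
The lemma follows with $\kappa=p^8\mu/2$.

## Appendix II

We prove (8). For a word $W$ whose length is determined by $Z$, define
$$J(W)=\mathbb E\Big[\log\frac1{P(W)}\Big]-H(W\mid Z).$$
This is the relative entropy between the law of $(W,Z)$ and the law obtained by replacing $W$ with a fresh random word of the same length. In particular, $J(W)\ge0$ and $J(X)=I(X;Z)$.

For $1\le j\le k$, let $X_j'$ be the first $s_j$ letters of $X_j$. Let $X_0'$ list all remaining letters of $X$ in order. The cut vector $R$ is part of $Z$, so given $Z$ these words occupy fixed disjoint positions that cover $X$. Consequently,
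$$P(X)=\prod_{j=0}^kP(X_j'),\qquad H(X\mid Z)\le\sum_{j=0}^kH(X_j'\mid Z).$$
Since $J(X_0')\ge0$, it follows that
$$I(X;Z)\ge\sum_{j=1}^kJ(X_j').$$

The probe $V_j$ is $X_j'$ followed by fresh random letters. These letters add the same amount to both terms of $J$, so $J(V_j)=J(X_j')$.

Now apply tester $j$ to the two laws compared by $J(V_j)$. It accepts with probability $a_j$ under the first and $a_j'$ under the second. Monotonicity of relative entropy gives
$$J(V_j)\ge a_j\log\frac{a_j}{a_j'}+(1-a_j)\log\frac{1-a_j}{1-a_j'}\ge a_j\log\frac1{a_j'}-h(a_j).$$
Summing over $j$ and using $h(a_j)\le1$ proves (8).
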